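\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A direct proof of the generalized Mehler formula]{A direct proof of the generalized Mehler formula for time-dependent non-selfadjoint quadratic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
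Pravda-Starov showed that the evolution equation of a time-dependent dissipative quadratic operator is well posed, that its solution operators are Gaussian Fourier integral operators, and that their Weyl symbols obey a generalized Mehler formula. We give a short proof of these three theorems, in which the solution operators are constructed from the formula. The formula is checked on squares of linear forms, and the mapping properties follow from an exact Egorov relation and the energy inequality. The proof uses neither semigroup theory, nor the autonomous case, nor any $L^2$-boundedness theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mehler formulas for quadratic Hamiltonians}

A summation formula for Hermite polynomials found by Mehler~\cite{Me} in 1866 describes the heat flow of the harmonic oscillator $\HH=-\Delta_x+|x|^2$ on $\rr^n$. In phase space terms, it says that $e^{-t\HH}$ has the Weyl symbol
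$$(\cosh t)^{-n}\exp\big(-(|x|^2+|\xi|^2)\tanh t\big).$$
Other quadratic Hamiltonians also lead to Gaussian symbols. For real Hamiltonians, which may depend on time, the formula is that of Mehlig and Wilkinson~\cite{MW}, with proofs by Combescure and Robert~\cite{CR} and by de Gosson~\cite{dG}. For complex dissipative Hamiltonians independent of time, it is due to H\"ormander~\cite{Ho}, and Viola~\cite{Vi} gave another proof for strictly positive flows. The operators that arise belong to the oscillator semigroup, for which we refer to~\cite{How,DK,GRT,Gi}.

Pravda-Starov~\cite{PS} treated Hamiltonians that are both complex and time-dependent. The purpose of this article is to give a simpler proof of his results, under the same hypotheses.

\subsection{Quadratic operators and linear forms}

We write $x\cdot y=\sum x_jy_j$ for complex vectors, and $D=-i\partial$. The $L^2$ inner product, and its extension to $\Sch'\times\Sch$, is denoted by $(u,v)$. Function spaces are over $\rr^n$ unless otherwise indicated. The Weyl quantization of $a\in\Sch'(\rr^{2n})$ is the operator $a^w:\Sch\to\Sch'$ given by
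$$a^wu(x)=(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}a\Big(\frac{x+y}{2},\xi\Big)u(y)\,dy\,d\xi.$$
For $X=(x,\xi)$ and $Y=(y,\eta)$ in $\cc^{2n}$, set
$$\sigma(X,Y)=\xi\cdot y-x\cdot\eta,\qquad \ell_Y(X)=\sigma(X,Y),\qquad L_Y=\ell_Y^w=y\cdot D_x-\eta\cdot x.$$
The Hamilton map $F$ of a complex quadratic form $q$ on $\rr^{2n}$ is defined by $q(X,Y)=\sigma(X,FY)$, where $q(\cdot,\cdot)$ is the symmetric bilinear form on $\cc^{2n}$ with $q(X,X)=q(X)$.

A linear map $\TT$ of $\cc^{2n}$ is \emph{symplectic} if it preserves $\sigma$. It is called \emph{non-negative} if moreover $h(\TT Y)\geq h(Y)$ for all $Y$, where $h$ is the Hermitian form
$$h(Y)=i\sigma(\overline{Y},Y).$$
We say that a continuous linear map $V:\Sch\to\Sch'$ satisfies the \emph{Egorov relation} for $\TT$ if
\begin{equation}\label{egorov}
L_{\TT Y}V=VL_Y,\qquad Y\in\cc^{2n}.
\end{equation}

\subsection{Statements of the main results}

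Throughout the article, $T>0$ and $(q_t)_{0\leq t\leq T}$ is a family of complex quadratic forms on $\rr^{2n}$, with coefficients continuous in $t$, such that $\re q_t\leq0$ on $\rr^{2n}$. Let $F_t$ be the Hamilton map of $q_t$, and define the resolvent $R(t,\tau)$ by
\begin{equation}\label{resolvent}
\partial_tR(t,\tau)=2iF_tR(t,\tau),\qquad R(\tau,\tau)=I.
\end{equation}
Let $B$ be the Hilbert space of all $u\in L^2$ such that $x^\alpha D_x^\beta u\in L^2$ for $|\alpha+\beta|\leq2$.

\begin{definition}
A $B$-valued solution on an interval $[\tau,\tau']\subset[0,T]$ is a function $u\in C^0([\tau,\tau'],B)\cap C^1(]\tau,\tau'],L^2)$ such that $u'(t)=q_t^wu(t)$ for $\tau<t\leq\tau'$.
\end{definition}

The following statements are Theorems 1.2, 1.3 and 1.4 of~\cite{PS}.

\begin{theorem}[Well-posedness]\label{th1}
For every $u_0\in B$ there is exactly one $B$-valued solution on $[0,T]$ with $u(0)=u_0$. It equals $\UU(t,0)u_0$, where $(\UU(t,\tau))_{0\leq\tau\leq t\leq T}$ is a family of linear contractions of $L^2$, strongly continuous in $(t,\tau)$, such that
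$$\UU(\tau,\tau)=I,\qquad \UU(t,r)\UU(r,\tau)=\UU(t,\tau),\qquad \tau\leq r\leq t.$$
\end{theorem}

To a non-negative symplectic map $\TT$, H\"ormander associates a Fourier integral operator $\KK_\TT$ with a Gaussian kernel. It is defined only up to sign, and we recall the definition in Section~\ref{FIO}.

\begin{theorem}[Fourier integral representation]\label{th2}
For all $0\leq\tau\leq t\leq T$, the map $R(t,\tau)$ is symplectic and non-negative, and
$$\UU(t,\tau)=\KK_{R(t,\tau)},\qquad \UU(t,\tau)^*=\KK_{\overline{R(t,\tau)}^{-1}}.$$
Both operators are continuous on $\Sch$. Hence the identity $(\UU(t,\tau)u,v)=(u,\UU(t,\tau)^*v)$, $v\in\Sch$, extends $\UU(t,\tau)$ to a continuous operator on $\Sch'$.
\end{theorem}

\begin{theorem}[Generalized Mehler formula]\label{th3}
There is $\delta>0$ such that, for $0\leq\tau\leq t\leq T$ and $t-\tau\leq\delta$, we have $\UU(t,\tau)=p_{t,\tau}^w$ with
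\begin{equation}\label{mehler}
p_{t,\tau}(X)=\frac{2^n}{\sqrt{\det(R+I)}}\exp\big(-i\sigma(X,(R-I)(R+I)^{-1}X)\big),\qquad R=R(t,\tau).
\end{equation}
The square root is the principal one. The exponent has non-positive real part on $\rr^{2n}$, so that $p_{t,\tau}\in L^\infty(\rr^{2n})$.
\end{theorem}

\subsection{The method and its relation to earlier work}

In~\cite{PS}, the operators $\UU(t,\tau)$ and $p_{t,\tau}^w$ are obtained separately. The first comes from Kato's theory of evolution systems~\cite[Chapter~5]{Pa}, whose hypotheses are checked using H\"ormander's autonomous theorem, the Shubin calculus and the Calder\'on--Vaillancourt theorem. The second comes from matrix Riccati equations in $t$ and in $\tau$, and its boundedness on $L^2$ rests on H\"ormander's factorization of Gaussian operators. A regularization argument then shows that the two operators agree. Finally, H\"ormander's composition law gives Theorem~\ref{th2}.

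Here we construct $\UU(t,\tau)$ from $p_{t,\tau}^w$, so there is nothing to compare. Two observations make this possible. First, with $M=2(R+I)^{-1}$, the symbol $p=p_{t,\tau}$ satisfies
$$L_Yp^w=(\ell_{MY}p)^w,\qquad p^wL_Y=(\ell_{MRY}p)^w.$$
These identities contain the Egorov relation. Applying the first one twice gives the evolution equation, because squares of linear forms span all quadratic forms. Second, boundedness on $L^2$ need not be known in advance. The Egorov relation upgrades the trivial continuity of $p^w$ from $\Sch$ to $\Sch'$ to continuity on $\Sch$. The energy inequality then gives the bound on $L^2$, and the Egorov relation transfers it to $B$.

Several ingredients are borrowed. Formula \eqref{mehler} is taken from~\cite{PS}. Our Lemma~\ref{flow} and Lemma~\ref{symbol}(i) are the linear algebra of \cite[Lemmas~3.1 and~3.2]{PS}, and we prove them again. The relation \eqref{egorov} for complex $\TT$ appears in~\cite{How,Ho}, and Viola~\cite{Vi} checks an exponentiated version of it on Mehler symbols. The idea of deducing continuity on $\Sch$ from it is H\"ormander's \cite[Proposition~5.8]{Ho}. For Theorem~\ref{th2} we use the known principle that such a relation determines an operator up to a scalar; see Giacchi~\cite{Gi} for a recent form. We find the scalar from the amplitude of a Gaussian wave packet, whose evolution is familiar from~\cite{Ha,CR} and, for complex Hamiltonians, from~\cite{LST}.

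\subsection{Outline of the article}

Section~\ref{FIO} defines $\KK_\TT$ and gives a criterion for recognizing it. It is needed only for Theorem~\ref{th2}, which is proved in Section~\ref{sec:fio}. The whole proof of Theorems~\ref{th1} and~\ref{th3} is in Sections~\ref{sec:symbol} and~\ref{sec:construction}, which can be read first. The application to Gabor singularities in \cite[Section~4]{PS} is deduced there from Theorems~\ref{th1} and~\ref{th2}, and we do not revisit it.

\section{Fourier integral operators with Gaussian kernels}\label{FIO}

We take the following definition from \cite[Section~5]{Ho}; see also \cite[Section~4]{PRW}. Every non-negative symplectic map $\TT$ has a \emph{phase}. This is a complex quadratic form $\varphi(x,y,\theta)$ on $\rr^n\times\rr^n\times\rr^N$, with $\im\varphi\geq0$ and with $\varphi'_{\theta_1},\dots,\varphi'_{\theta_N}$ linearly independent over $\cc$, such that
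\begin{equation}\label{param}
(x,y,\theta)\longmapsto\big((x,\varphi'_x),(y,-\varphi'_y)\big)
\end{equation}
maps the complex critical space $\{\varphi'_\theta=0\}$ onto $\{(\TT Y,Y):Y\in\cc^{2n}\}$. Both spaces have dimension $2n$, so this map is bijective. The operator $\KK_\TT:\Sch\to\Sch'$ is the one with kernel
\begin{equation}\label{kernel}
K_\TT(x,y)=\frac{\sqrt{\Delta}}{(2\pi)^{(n+N)/2}}\int_{\rr^N}e^{i\varphi(x,y,\theta)}d\theta,\qquad
\Delta=\det\begin{pmatrix}-i\varphi''_{\theta\theta}&\varphi''_{\theta y}\\ \varphi''_{x\theta}&i\varphi''_{xy}\end{pmatrix},
\end{equation}
the sign of the root being left free. The integral is oscillatory: it is the limit in $\Sch'(\rr^{2n})$, as $\eps\to0^+$, of the integrals with the extra factor $e^{-\eps|\theta|^2/2}$, and one may integrate by parts in it.

Two properties can be read off from the definition, as in \cite[pp.~445--446]{Ho}.

\begin{lemma}\label{formal}
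The operator $\KK_\TT$ satisfies \eqref{egorov}, and $\KK_\TT^*=\KK_{\overline{\TT}^{-1}}$.
\end{lemma}

\begin{proof}
Let $(x_0,\xi_0)=\TT(y_0,\eta_0)$, and let $(x_0,y_0,\theta_0)$ be the corresponding critical point. By symmetry of $\varphi''$,
$$(x_0\cdot D_x+y_0\cdot D_y+\theta_0\cdot D_\theta)e^{i\varphi}=(\xi_0\cdot x-\eta_0\cdot y)e^{i\varphi}.$$
Integration in $\theta$ gives $(x_0\cdot D_x-\xi_0\cdot x)K_\TT=(-y_0\cdot D_y-\eta_0\cdot y)K_\TT$, which is \eqref{egorov}. Next, $\overline{\TT}^{-1}$ is non-negative because $h(\overline{Y})=-h(Y)$. It has the phase $-\overline{\varphi(y,x,\theta)}$, for which the determinant in \eqref{kernel} is $\overline{\Delta}$. Its kernel is therefore $\overline{K_\TT(y,x)}$.
\end{proof}

Let $g(x)=e^{-|x|^2/2}$.

\begin{lemma}\label{criterion}
Let $\TT$ be symplectic and non-negative. There are an invertible matrix $E$ and a symmetric matrix $Z$ such that
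\begin{equation}\label{frame}
\TT(y,iy)=(Ey,ZEy),\qquad y\in\cc^n.
\end{equation}
If $V$ satisfies \eqref{egorov}, then $Vg=c\,e^{iZx\cdot x/2}$ for some $c\in\cc$. If in addition $c^2\det E=1$, then $V=\pm\KK_\TT$.
\end{lemma}

\begin{proof}
We have $h(\TT(y,iy))\geq h(y,iy)=2|y|^2$, while $h$ vanishes on $\{0\}\times\cc^n$. So the first component $Ey$ of $\TT(y,iy)$ vanishes only for $y=0$, and \eqref{frame} defines $Z$. The form $\sigma$ vanishes on $\{(y,iy)\}$, hence on its image, the graph of $Z$. Thus $Z$ is symmetric.

Since $L_{(y,iy)}g=0$, relation \eqref{egorov} gives $(D_x-Zx)Vg=0$. Therefore $e^{-iZx\cdot x/2}Vg$ is a constant $c$. By \eqref{egorov} again, $c$ determines $V$ on all the functions $L_{Y_1}\cdots L_{Y_k}g$. Their span contains the Hermite functions and is dense in $\Sch$, so $c$ determines $V$. It remains to prove that $c^2\det E=1$ when $V=\KK_\TT$.

The integral defining $\KK_\TT g$ is Gaussian in $(\theta,y)$. The Hessian of its exponent is $-A$, where
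$$A=\begin{pmatrix}-i\varphi''_{\theta\theta}&-i\varphi''_{\theta y}\\ -i\varphi''_{y\theta}&I-i\varphi''_{yy}\end{pmatrix}.$$
The critical point corresponding to $Y=(y,iy)$ has the form $(Ey,y,\Theta y)$ for a matrix $\Theta$. At this point $\varphi'_\theta=0$ and $\varphi'_y=-iy$, which says that
$$A\begin{pmatrix}I&\Theta\\0&I\end{pmatrix}=A'\begin{pmatrix}I&0\\0&E\end{pmatrix},\qquad
A'=\begin{pmatrix}-i\varphi''_{\theta\theta}&i\varphi''_{\theta x}\\ -i\varphi''_{y\theta}&i\varphi''_{yx}\end{pmatrix}.$$
If $A'(\theta,x)=0$, then $(-x,0,\theta)$ is the critical point corresponding to $Y=0$, and so it is zero. Thus $A'$ is invertible. Multiplying its last $n$ rows by $i$ and its last $n$ columns by $-i$ gives the transpose of the matrix in \eqref{kernel}. Hence $\det A=\Delta\det E\neq0$.

The factor $e^{-\eps|\theta|^2/2}$ replaces $A$ by a matrix $A_\eps$ with positive definite real part. The Gaussian integral then gives $c_\eps e^{\psi_\eps(x)}$, where $c_\eps^2=\Delta/\det A_\eps$ and $\psi_\eps$ is a quadratic form. As $A$ is invertible, $c_\eps$ and $\psi_\eps$ converge when $\eps\to0^+$. We conclude that $c^2=\Delta/\det A=1/\det E$.
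\end{proof}

\section{Proofs of the main results}

We use the following textbook facts; see \cite[Chapters~1 and~2]{Fo}, \cite[Appendix to V.3]{RS} and \cite[\S25]{Sh}. For a symbol $a$ of polynomial growth,
\begin{equation}\label{wigner}
(a^wu,v)=\int_{\rr^{2n}}a(X)W(u,v)(X)\,dX,\qquad u,v\in\Sch,
\end{equation}
where the Wigner transform $W:\Sch\times\Sch\to\Sch(\rr^{2n})$ is sesquilinear and continuous. With $\partial_Y=y\cdot\partial_x+\eta\cdot\partial_\xi$, we have
\begin{equation}\label{product}
L_Ya^w=\Big(\ell_Ya+\frac{1}{2i}\partial_Ya\Big)^w,\qquad a^wL_Y=\Big(\ell_Ya-\frac{1}{2i}\partial_Ya\Big)^w.
\end{equation}
In particular $(\ell_Y^2)^w=L_Y^2$. Finally, for $k\in\mathbb{Z}$ let $B^k\subset\Sch'$ be the Hilbert space with norm $\|u\|_k=\|\HH^ku\|_{L^2}$. Then $B^0=L^2$, $B^1=B$ with equivalent norms, and $B^{-k}$ is the dual of $B^k$. The space $\Sch=\bigcap_kB^k$ is dense in each $B^k$, and the norms $\|\cdot\|_k$ define its topology.

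\subsection{Computations with the Mehler symbol}\label{sec:symbol}

\begin{lemma}\label{flow}
For $0\leq\tau\leq t\leq T$, the map $R(t,\tau)$ is symplectic and non-negative.
\end{lemma}

\begin{proof}
Let $X(t)$ and $Y(t)$ solve the equation $Y'=2iF_tY$. Then
$$\frac{d}{dt}\sigma(X,Y)=2i\big(q_t(X,Y)-q_t(Y,X)\big)=0,$$
$$\frac{d}{dt}h(Y)=-4\re q_t(\overline{Y},Y)=-4\re\big(q_t(\re Y)+q_t(\im Y)\big)\geq0.$$
Integrating from $\tau$ to $t$ gives both claims.
\end{proof}

Since $R$ is uniformly continuous and $R(\tau,\tau)=I$, we can fix $\delta>0$ such that $\re\det(R(t,\tau)+I)>0$ on the compact set
$$\Omega=\{(t,\tau):0\leq\tau\leq t\leq T,\ t-\tau\leq\delta\}.$$
For $(t,\tau)\in\Omega$ we drop the time variables and put
$$M=2(R+I)^{-1},\qquad \tM=RM=MR.$$
Then
\begin{equation}\label{M}
M+\tM=2I,\qquad \sigma(\tM X,Y)=\sigma(X,MY).
\end{equation}
To check the second identity, replace $X$ and $Y$ by $(R+I)X$ and $(R+I)Y$. Both sides become $2\sigma(X,Y)+2\sigma(RX,Y)$. Since $(R-I)(R+I)^{-1}=I-M$ and $\sigma(X,X)=0$, the symbol \eqref{mehler} is
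\begin{equation}\label{p}
p(X)=\sqrt{\det M}\;e^{i\sigma(X,MX)}.
\end{equation}

\begin{lemma}\label{symbol}
For $(t,\tau)\in\Omega$:
\begin{itemize}
\item[(i)] $\re\big(i\sigma(X,MX)\big)\leq0$ for all $X\in\rr^{2n}$;
\item[(ii)] $L_{RY}\,p^w=p^wL_Y$ for all $Y\in\cc^{2n}$;
\item[(iii)] $(\partial_tp)^w=q_t^wp^w$.
\end{itemize}
The last two identities are between operators from $\Sch$ to $\Sch'$.
\end{lemma}

\begin{proof}
(i) Put $Y=MX$, so that $RY=2X-Y$. As $X$ is real, $h(X)=0$, and Lemma~\ref{flow} gives
$$0\leq h(2X-Y)-h(Y)=-4\re\big(i\sigma(X,Y)\big).$$

(ii) By \eqref{M}, $\partial_Y\sigma(X,MX)=\sigma(X,(M-\tM)Y)$. Thus
$$\frac{1}{2i}\partial_Yp=\frac12\big(\ell_{MY}-\ell_{\tM Y}\big)p,\qquad \ell_Yp=\frac12\big(\ell_{MY}+\ell_{\tM Y}\big)p,$$
and \eqref{product} becomes
\begin{equation}\label{key}
L_Yp^w=(\ell_{MY}p)^w,\qquad p^wL_Y=(\ell_{\tM Y}p)^w.
\end{equation}
This proves (ii), since $MR=\tM$.

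(iii) We claim that, for every quadratic form $q$ with Hamilton map $F$, the symbol of $q^wp^w$ is
\begin{equation}\label{quad}
\Big(q(\tM X)+\frac{1}{2i}\Tr(F\tM)\Big)p(X).
\end{equation}
The claim is linear in $q$, so we may assume that $q=\ell_Y^2$. By \eqref{key}, \eqref{product} and the Leibniz rule, $L_Y^2p^w=L_Y(\ell_{MY}p)^w$ has the symbol
$$\Big(\ell_{MY}(X)^2+\frac{1}{2i}\ell_{MY}(Y)\Big)p(X).$$
On the other hand, $FX=\ell_Y(X)Y$, and $\ell_Y\circ\tM=\ell_{MY}$ by \eqref{M}. So $q(\tM X)=\ell_{MY}(X)^2$, and $F\tM$ is the map $X\mapsto\ell_{MY}(X)Y$, whose trace is $\ell_{MY}(Y)$. The claim follows.

Now \eqref{resolvent} gives $\partial_tM=-\frac12M(\partial_tR)M=-iMF_t\tM$. Differentiating \eqref{p} and using \eqref{M}, we obtain
$$\frac{\partial_tp}{p}=i\sigma(X,(\partial_tM)X)+\frac12\Tr(M^{-1}\partial_tM)=\sigma(\tM X,F_t\tM X)+\frac{1}{2i}\Tr(F_t\tM).$$
Hence $\partial_tp$ is \eqref{quad} with $q=q_t$.
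\end{proof}

\subsection{Construction of the evolution operators}\label{sec:construction}

The map $t\mapsto q_t^w\in\mathcal{L}(B,L^2)$ is continuous. So a function $u\in C^0([\tau,\tau'],B)$ is a $B$-valued solution if and only if
\begin{equation}\label{integral}
u(t)=u(\tau)+\int_\tau^tq_s^wu(s)\,ds,\qquad \tau\leq t\leq\tau'.
\end{equation}
In particular, solutions on adjacent intervals that agree at the common endpoint join to form a solution.

\begin{lemma}\label{energy}
The $L^2$ norm of a $B$-valued solution is non-increasing. Consequently, such a solution is determined by its initial value.
\end{lemma}

\begin{proof}
Fix $t$. Diagonalizing $\re q_t$ and $\im q_t$ separately, write $q_t=\sum_j\lambda_j\ell_{Y_j}^2$ with $Y_j$ real and $\re\lambda_j\leq0$. The operators $L_{Y_j}$ are symmetric, so
\[\frac{d}{dt}\|u\|_0^2=2\re(q_t^wu,u)=2\sum_j\re\lambda_j\,\|L_{Y_j}u\|_0^2\leq0.\qedhere\]
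\end{proof}

\begin{lemma}\label{local}
For $(t,\tau)\in\Omega$, the operator $P_{t,\tau}=p_{t,\tau}^w$ extends to a contraction of $L^2$. The map $(t,\tau,u)\mapsto P_{t,\tau}u$ is continuous from $\Omega\times\mathcal{X}$ to $\mathcal{X}$ for $\mathcal{X}=\Sch$, $L^2$ and $B$. For $u\in B$, the function $t\mapsto P_{t,\tau}u$ is a $B$-valued solution equal to $u$ at $t=\tau$.
\end{lemma}

\begin{proof}
\emph{Step 1: continuity on $\Sch$.} By continuity of $W$, there are $m\geq0$ and $C$ such that $\|(1+|X|)W(u,v)\|_{L^1}\leq C\|u\|_m\|v\|_m$. Then \eqref{wigner} gives
$$\|a^wu\|_{-m}\leq C\big\|(1+|X|)^{-1}a\big\|_{L^\infty}\|u\|_m.$$
The function $p$ is continuous on $\Omega\times\rr^{2n}$, and bounded there by Lemma~\ref{symbol}(i). So $(1+|X|)^{-1}p_{t,\tau}\in L^\infty$ depends continuously on $(t,\tau)$, and hence so does $P_{t,\tau}\in\mathcal{L}(B^m,B^{-m})$.

Let $e_1,\dots,e_{2n}$ be the standard basis of $\rr^{2n}$, so that $\HH=\sum_jL_{e_j}^2$. By Lemma~\ref{symbol}(ii), for $u\in\Sch$ and $k\geq0$,
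\begin{equation}\label{lift}
\HH^kP_{t,\tau}u=P_{t,\tau}\HH_{t,\tau}^ku,\qquad\text{where }\HH_{t,\tau}=\sum_jL_{R(t,\tau)^{-1}e_j}^2.
\end{equation}
The quadratic operator $\HH_{t,\tau}$ has coefficients continuous on $\Omega$. The right-hand side is therefore a continuous function of $(t,\tau,u)\in\Omega\times\Sch$ with values in $B^{-m}$. This means that $P_{t,\tau}u$ is continuous with values in $B^{k-m}$. As $k$ is arbitrary and $m$ is fixed, it is continuous with values in $\Sch$.

\emph{Step 2: the equation.} Let $u,v\in\Sch$. By \eqref{quad}, $\partial_tp=O(1+|X|^2)$ uniformly on $\Omega$. We may thus differentiate under the integral in \eqref{wigner}, and Lemma~\ref{symbol}(iii) gives $\partial_t(P_{t,\tau}u,v)=(q_t^wP_{t,\tau}u,v)$. Also $p_{\tau,\tau}=1$. Together with Step~1, this shows that $t\mapsto P_{t,\tau}u$ satisfies \eqref{integral}, and is a $B$-valued solution with initial value $u$.

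\emph{Step 3: extension to $L^2$ and $B$.} For $u\in\Sch$, Lemma~\ref{energy} and then \eqref{lift} with $k=1$ give
$$\|P_{t,\tau}u\|_0\leq\|u\|_0,\qquad \|P_{t,\tau}u\|_1\leq\|\HH_{t,\tau}u\|_0\leq C'\|u\|_1,$$
with $C'$ independent of $(t,\tau)$. So $P_{t,\tau}$ extends to $L^2$ and to $B$. If $u_j\in\Sch$ converges to $u$ in one of these spaces, then $P_{t,\tau}u_j\to P_{t,\tau}u$ in that space, uniformly on $\Omega$. Continuity passes to the limit, and so does \eqref{integral} when the space is $B$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th3}]
Let $u_0\in B$ and $\tau\in[0,T]$. Cut $[\tau,T]$ into intervals of length at most $\delta$ and apply Lemma~\ref{local} on each in turn. This gives a $B$-valued solution $u$ with $u(\tau)=u_0$. By Lemma~\ref{energy} it is unique, and $u_0\mapsto u(t)$ extends to a linear contraction $\UU(t,\tau)$ of $L^2$. Uniqueness and density give $\UU(t,r)\UU(r,\tau)=\UU(t,\tau)$, and also $\UU(t,\tau)=P_{t,\tau}$ on $\Omega$. With Lemma~\ref{symbol}(i), this proves Theorem~\ref{th3}.

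Fix an integer $J\geq T/\delta$. For all $0\leq\tau\leq t\leq T$,
\begin{equation}\label{chain}
\UU(t,\tau)=P_{t_J,t_{J-1}}\cdots P_{t_1,t_0},\qquad t_j=\tau+\frac{j}{J}(t-\tau).
\end{equation}
Strong continuity now follows from Lemma~\ref{local}, and Theorem~\ref{th1} is proved.
\end{proof}

\subsection{Identification of the kernels}\label{sec:fio}

\begin{proof}[Proof of Theorem~\ref{th2}]
Fix $\tau$, and write $\UU=\UU(t,\tau)$ and $R=R(t,\tau)$ for $\tau\leq t\leq T$. By \eqref{chain} and Lemma~\ref{local}, the map $(t,u)\mapsto\UU u$ is continuous from $[\tau,T]\times\Sch$ to $\Sch$. Since $R=R(t_J,t_{J-1})\cdots R(t_1,t_0)$, Lemma~\ref{symbol}(ii) shows that $\UU$ satisfies the Egorov relation for $R$. Lemmas~\ref{flow} and~\ref{criterion} therefore give
$$R(y,iy)=(E_ty,Z_tE_ty),\qquad \UU g=c_t\,e^{iZ_tx\cdot x/2},\qquad E_\tau=I,\quad c_\tau=1.$$
Write $q_t=Q_1x\cdot x+2Q_2x\cdot\xi+Q_3\xi\cdot\xi$, with time-dependent matrices $Q_j$ of which $Q_1$ and $Q_3$ are symmetric. The first component of $F_t(x,\xi)$ is $Q_2x+Q_3\xi$, and
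$$q_t^w=Q_1x\cdot x+2Q_2x\cdot D_x-i\Tr Q_2+Q_3D_x\cdot D_x.$$
For $u=\UU g$ the integrand in \eqref{integral} is continuous in $\Sch$, so we may evaluate that equation at $x=0$. This and \eqref{resolvent} give
$$c_t'=-i\Tr(Q_2+Q_3Z_t)\,c_t,\qquad E_t'=2i(Q_2+Q_3Z_t)E_t.$$
By Liouville's formula $c_t^2\det E_t$ is constant, hence equal to $1$. Lemma~\ref{criterion} yields $\UU=\KK_R$, and Lemma~\ref{formal} yields $\UU^*=\KK_{\overline{R}^{-1}}$, for suitable choices of the free signs.

It remains to see that $\UU^*$ is continuous on $\Sch$. Let $\mathscr{G}=\sum_jL_{Re_j}^2$, with formal adjoint $\mathscr{G}^*$. The Egorov relation gives $\UU\HH^k=\mathscr{G}^k\UU$ on $\Sch$. So for $u,v\in\Sch$,
$$|(\UU^*v,\HH^ku)|=|((\mathscr{G}^*)^kv,\UU u)|\leq\|(\mathscr{G}^*)^kv\|_0\,\|u\|_0.$$
Thus $\|\UU^*v\|_k\leq\|(\mathscr{G}^*)^kv\|_0$ for every $k\geq0$, which completes the proof.
\end{proof}

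\end{document}
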